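\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Kt}{K[\![t]\!]}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\spr}{\mathrm{sp}}

\begin{document}

\title{A short proof of Ohkubo's theorem on Dwork's conjecture for $p$-adic differential equations without solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwork's conjecture predicts that if the convergent solutions of a $p$-adic differential equation with bounded coefficients on the open unit disc form a space of dimension $n$, then they have logarithmic growth of order at most $n-1$. Ohkubo proved this when the generic radii of convergence have a suitable gap, and in particular for equations of rank $n+1$, by decomposing the equation over an annulus and descending one summand to the disc. We give a short proof in which one elementary estimate on the values of solutions replaces both the decomposition and the descent. We also show by an example of rank $3$ that the conjecture fails without a further hypothesis.
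\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the main theorem of \cite{Oh2}.

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with $|p|=p^{-1}$. Write $K\{t\}$ for the ring of power series over $K$ that converge on $|t|<1$. For $\delta\ge 0$, let $\Kt_{\delta}$ consist of the series $\sum_i u_it^i$ with $|u_i|=O((i+1)^{\delta})$, and put $\Kt_{\delta}=0$ for $\delta<0$. Thus $\Kt_0$ is the ring of bounded series. Fix a non-zero finite free differential module $M$ over $\Kt_0$ of rank $m$, and put
\[
V=H^0(M\otimes K\{t\}),\qquad n=\dim_KV\le m.
\]
One calls $M$ \emph{solvable} if $n=m$.

\begin{thm}[{Dwork, \cite[Theorem 1]{Dw}; see also \cite[Theorem 3.2.1]{And}}]\label{Dwork}
If $M$ is solvable, then $V\subset M\otimes\Kt_{m-1}$.
\end{thm}

Dwork expected a similar bound in general. We use Ohkubo's formulation.

\begin{conjecture}[{\cite[Conjecture 1.2]{Oh2}}]\label{conj}
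One has $V\subset M\otimes\Kt_{n-1}$.
\end{conjecture}

Ohkubo settled the case $m=2$ in \cite{Oh1}, and later obtained the following result, which is the one we reprove. The subsidiary generic radii $R_1\le\dots\le R_m$ are recalled in \S\ref{modules}.

\begin{thm}[{Ohkubo, \cite[Theorem 1.4]{Oh2}}]\label{main}
Conjecture \ref{conj} holds for $M$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lim_{\rho\to 1-0}R_{m-n}(M\otimes K(t)_{\rho})<1$;
\item[(ii)] $n=m-1$.
\end{enumerate}
\end{thm}

As in \cite{Oh2}, we find a solvable submodule $L\subset M$ of rank $n$ and apply Theorem \ref{Dwork} to it. The difficulty is to construct $L$. The construction in \cite{Oh2}, which is the only earlier one we know, starts from the Kedlaya--Xiao decomposition theorem over the bounded functions on an annulus \cite[Theorem 2.3.9, Remark 2.3.11]{KX}. It then descends a summand to the disc, using elementary divisors over rings of analytic functions and a gluing argument in an exterior power.

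We use none of these tools. We show directly that, near the boundary, $n$ fixed coordinates of a solution dominate all of its coordinates at every point (Proposition \ref{key}). The corresponding $n\times n$ minor of a basis of $V$ then has no zeros near the boundary, so it is bounded, and Cramer's rule produces $L$. Besides Theorem \ref{Dwork} and basic facts on power series, we quote only the two standard properties of the radii stated in \S\ref{modules}. One of them, continuity, serves only to rewrite hypothesis (i) at $\rho=1$, as is also done in \cite{Oh2}, and is not needed for (ii).

The estimate comes from a seminorm whose kernel is a differential submodule. Separating radii of convergence by such a kernel is an idea of Robba \cite{Rob}, developed in \cite{DR1,CM}, where the seminorms come from rings of differential operators. Ours is a limit of norms of actual solutions at points tending to the boundary. The importance of a bounded determinant for growth estimates goes back to Dwork and Robba \cite{DR2}, and boundedness is deduced from finiteness of the set of zeros already in \cite{Oh1}.

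Finally, Example \ref{example} shows that Conjecture \ref{conj} is false for $(m,n)=(3,1)$. So the hypothesis in (i) cannot be dropped, and (ii) does not extend to $n=m-2$. The example plays no part in the proof.

\section{Rings of Laurent series and their norms}\label{rings}
Let $\Kbar$ be an algebraic closure of $K$, and put $\omega=p^{-1/(p-1)}=\lim_k|k!|^{1/k}$ and $d=d/dt$. For a Laurent series $u=\sum_iu_it^i$, put $|u|_{\rho}=\sup_i|u_i|\rho^i$. All norms are extended to vectors and matrices by taking the maximum over the entries.

The ring $\Kt_0$ is a principal ideal domain, by Weierstrass preparation. Put $B=\Kt_0[t^{-1}]$. For $f\in B$ we have $|f|_{\rho}\to|f|_1$ as $\rho\to1-0$. The completion of $B$ for $|\ |_1$ is the Amice field $\E$, on which $d$ acts continuously. The completion of $K(t)$ for $|\ |_{\rho}$ is denoted by $K(t)_{\rho}$.

\begin{lemma}\label{bounded}
Let $u\in K\{t\}$ and $\beta\in(0,1)$. If $u$ is bounded on $\{a\in\Kbar;\ \beta<|a|<1\}$, or has no zero there, then $u\in\Kt_0$.
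\end{lemma}
\begin{proof}
In the first case, use $|u|_{\rho}=\max_{|a|=\rho}|u(a)|$ for $\rho\in|\Kbar^{\times}|\cap(\beta,1)$. In the second, the Newton polygon gives a single index $l$ such that $|u|_{\rho}=|u_l|\rho^l$ for all $\rho\in(\beta,1)$.
\end{proof}

Given $\lambda>\omega$, choose $\alpha\in(\omega/\lambda,1)$ and put $c=\sup_{k\ge0}|k!|(\alpha\lambda)^{-k}<+\infty$. For $a\in\Kbar$ with $\alpha<|a|<1$ and $u\in K\{t\}[t^{-1}]\otimes_K\Kbar$, define
\[
\|u\|_a=\sup_{k\ge0}\lambda^{-k}|u^{(k)}(a)|.
\]
This is positive if $u\ne0$. From $u^{(k)}/k!=\sum_i\binom{i}{k}u_it^{i-k}$ and the Leibniz rule, we get
\begin{equation}\label{cauchy}
|u(a)|\le\|u\|_a\le c|u|_{|a|},\qquad \|uv\|_a\le\|u\|_a\|v\|_a.
\end{equation}
Splitting the supremum at an index $k\ge1$ gives
\begin{equation}\label{shift}
\|u\|_a=\max\Bigl\{\max_{0\le j<k}\lambda^{-j}|u^{(j)}(a)|,\ \lambda^{-k}\|u^{(k)}\|_a\Bigr\}.
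\end{equation}

\section{Differential modules and their radii}\label{modules}
Let $(X,D)$ be a non-zero finite-dimensional differential module over $\E$ or $K(t)_{\rho}$. Its \emph{spectral radius} is $|D|_{\spr,X}=\lim_k|D^k|^{1/k}$, where $|D^k|$ is the operator norm for a vector space norm on $X$. The choice of norm does not matter, since the field is complete and all such norms are equivalent. The \emph{subsidiary generic radii} $R_1(X)\le R_2(X)\le\cdots$ are the numbers $\omega/|D|_{\spr,X'}$, repeated $\dim X'$ times, as $X'$ runs through the Jordan--H\"older constituents of $X$. We quote the following.
\begin{enumerate}
\item[(R1)] We have $R_1(X)=\omega/|D|_{\spr,X}$, and the dual of $X$ has the same radii as $X$ (\cite[Lemma 6.2.8]{Ked}, \cite[Lemma 1.2.9]{KX}).
\item[(R2)] We have $\lim_{\rho\to1-0}R_i(M\otimes K(t)_{\rho})=R_i(M\otimes\E)$ for every $i$ (\cite[Theorem 11.3.2, Remarks 11.3.4 and 11.6.5]{Ked}).
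\end{enumerate}

Choose a basis of $M$. Then $V$ is the space of columns $y=(y_i)\in K\{t\}^m$ with $y'=Gy$, for a matrix $G$ over $\Kt_0$. The dual $N$ of $M\otimes\E$ is the space of rows $x\in\E^m$, with $Dx=x'+xG$. Let $e_1,\dots,e_m$ be its standard basis, and let $G_k$ be the matrix over $\Kt_0$ with rows $D^ke_1,\dots,D^ke_m$. For every row $x\in B^m$ and every formal solution $y$ of $y'=Gy$, we have
\begin{equation}\label{pairing}
(xy)'=(Dx)y,\qquad y^{(k)}=G_ky.
\end{equation}
From now on, $R_i$ stands for $R_i(M\otimes\E)=R_i(N)$.

\begin{lemma}[Dwork's transfer principle]\label{transfer}
If $n<m$, then $R_1<1$.
\end{lemma}
\begin{proof}
If $R_1\ge1$, then $\limsup_k|G_k(0)|^{1/k}\le|D|_{\spr,N}\le\omega$ by (R1). The formal fundamental matrix $\sum_kG_k(0)t^k/k!$ therefore converges on $|t|<1$, and $n=m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
\begin{notation}
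In the next proposition and its proof, $y$ runs through the non-zero elements of $V\otimes_K\Kbar$. An assertion holds \emph{near the boundary} if there is $\beta<1$ such that it holds for all $a\in\Kbar$ with $\beta<|a|<1$ and for all $y$.
\end{notation}

\begin{proposition}\label{key}
Suppose that $0<n<m$ and $R_{m-n}<1$. After renumbering the basis of $M$, there is a constant $C$ such that, near the boundary,
\[
0<|y(a)|\le C\max_{j\le n}|y_j(a)|.
\]
\end{proposition}
\begin{proof}
Choose $r\in(R_{m-n},1)$ different from all the $R_i$, and use the norms $\|\ \|_a$ with $\lambda=\omega/r$.

\emph{Step 1: a quotient of $N$.} For a row $x\in B^m$, put
\[
\nu(x)=\limsup_{|a|\to1-0}\ \sup_y\frac{\|xy\|_a}{\|y\|_a}.
\]
The function $\nu$ satisfies the ultrametric inequality, and $\max_i\nu(e_i)=1$. By \eqref{cauchy}, \eqref{shift} and \eqref{pairing}, we have
\begin{equation}\label{nu}
\nu(fx)\le c|f|_1\,\nu(x),\qquad \nu(Dx)\le\lambda\,\nu(x)
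\end{equation}
for $f\in B$. In particular $\nu(x)\le c|x|_1$. Hence $\nu$ extends continuously to $N$, and \eqref{nu} remains true for $f\in\E$ and $x\in N$. It follows that $\nu^{-1}(0)$ is a proper differential submodule of $N$. Let $Q$ be the quotient.

The formula $|x|_Q=\sup_{f\in\E^{\times}}\nu(fx)/|f|_1$ defines an $\E$-vector space norm on $Q$ with $\nu\le|\ |_Q\le c\nu$. Thus $|D^kx|_Q\le c\lambda^k|x|_Q$, and $R_1(Q)\ge r$ by (R1). By the Jordan--H\"older theorem, the radii of $Q$ form a submultiset of $R_1,\dots,R_m$. By the choice of $r$, there are at most $n$ of them and all exceed $r$. That is,
\[
\dim_{\E}Q\le n,\qquad |D|_{\spr,Q}<\lambda.
\]

\emph{Step 2: the value of a solution controls all its derivatives.} Since $|D|_{\spr,Q}<\lambda$, there is $k\ge1$ with $\nu(D^ke_i)<\lambda^k$ for all $i$. By the definition of $\nu$, we have $\lambda^{-k}\|y^{(k)}\|_a<\|y\|_a$ near the boundary. So the last term in \eqref{shift}, applied to the vector $y$, may be omitted. With $C_1=\max_{0\le j<k}\lambda^{-j}|G_j|_1$, we deduce from \eqref{pairing} that
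\begin{equation}\label{value}
0<\|y\|_a\le C_1|y(a)|\qquad\text{near the boundary.}
\end{equation}

\emph{Step 3: $n$ coordinates control the value.} Since $\dim_{\E}Q\le n$, we may renumber so that the images of $e_1,\dots,e_n$ span $Q$. As $B$ is dense in $\E$, there are $f_{ij}\in B$ with $\nu(e_i-\sum_{j\le n}f_{ij}e_j)<1/C_1$ for $i=1,\dots,m$. By the definition of $\nu$ and \eqref{value}, near the boundary we have, for all $i$,
\[
\Bigl|y_i(a)-\sum_{j\le n}f_{ij}(a)y_j(a)\Bigr|<\|y\|_a/C_1\le|y(a)|.
\]
Taking $i$ with $|y_i(a)|=|y(a)|$, we obtain $|y(a)|=|\sum_{j\le n}f_{ij}(a)y_j(a)|$. The $f_{ij}$ are bounded near the boundary, so the proposition follows.
\end{proof}

The conclusion of the next statement amounts to Condition $(D)$ of \cite[Definition 4.1]{Oh2}.

\begin{proposition}\label{sub}
Suppose that $0<n<m$ and $R_{m-n}<1$. Then $M$ has a free differential submodule $L$ of rank $n$ with $H^0(L\otimes K\{t\})=V$.
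\end{proposition}
\begin{proof}
Number the basis of $M$ as in Proposition \ref{key}. Let $Y$ be an $m\times n$ matrix whose columns form a basis of $V$, and let $Y_1$ consist of its first $n$ rows. Put
\[
W=\det Y_1,\qquad Z=Y\operatorname{adj}(Y_1),
\]
where $\operatorname{adj}$ denotes the adjugate. For $|a|$ close to $1$, Proposition \ref{key} gives $0<|Y(a)v|\le C|Y_1(a)v|$ for all non-zero $v\in\Kbar^n$. Hence $W(a)\ne0$, and taking for $v$ the columns of $\operatorname{adj}(Y_1(a))$ gives $|Z(a)|\le C|W(a)|$. By Lemma \ref{bounded}, first $W$ and then the entries of $Z$ belong to $\Kt_0$.

Let $F$ be the fraction field of $K\{t\}$, and put $L=M\cap YF^n$ inside $M\otimes F=F^m$. This is a differential submodule because the columns of $Y$ are horizontal, and it contains the columns of $Z$. The quotient $M/L$ is torsion-free, so $L$ and $M/L$ are free. A basis of $L$ thus extends to a basis of $M$ and is linearly independent over $F$, whence $\operatorname{rank}L\le n$.

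Since $WY=ZY_1$, the image of $V$ in the free module $(M/L)\otimes K\{t\}$ is killed by $W\ne0$, and so vanishes. Therefore $V=H^0(L\otimes K\{t\})$, which also forces $\operatorname{rank}L\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=0$ is trivial and the case $n=m$ is Theorem \ref{Dwork}, so let $0<n<m$. We have $R_{m-n}<1$, by (R2) in case (i) and by Lemma \ref{transfer} in case (ii). The module $L$ of Proposition \ref{sub} is solvable of rank $n$, and Theorem \ref{Dwork} gives $V\subset L\otimes\Kt_{n-1}\subset M\otimes\Kt_{n-1}$.
\end{proof}

We end by showing that Theorem \ref{main} needs a hypothesis.

\begin{example}\label{example}
Put $\gamma=1/(p+1)$ and $f=\sum_{k\ge0}t^k/(k+\gamma)$, the unique power series with $(td+\gamma)f=(1-t)^{-1}$. Its $k$-th coefficient has absolute value at most $(p+1)k+1$, with equality when $k=(p^{2j}-1)/(p+1)$. So $f$ lies in $K\{t\}$ and is unbounded.

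We remove the singularity of $td+\gamma$ at $t=0$ by conjugating with $H=\sum_{k\ge0}p^kd^{2k}/k!$. For $u\in K\{t\}$ and $p^{-1/2}<\rho<1$, the bound $|d^{2k}u/k!|_{\rho}\le\rho^{-2k}|u|_{\rho}$ shows that $Hu$ converges and that $|Hu-u|_{\rho}\le p^{-1}\rho^{-2}|u|_{\rho}$. Hence $H$ is a $K$-linear bijection of $K\{t\}$, with inverse $\sum_{j\ge0}(1-H)^j$, and it preserves these norms. In particular $Hf$ is unbounded. From $d^{2k}\circ t=td^{2k}+2kd^{2k-1}$ we get
\[
H\circ(td+\gamma)=(2pd^2+td+\gamma)\circ H.
\]
The series $h=H((1-t)^{-1})=\sum_kp^k\frac{(2k)!}{k!}(1-t)^{-2k-1}$ is a unit of $\mathbb{Z}_p[\![t]\!]$. Thus
\[
P=d\circ h^{-1}\circ(2pd^2+td+\gamma)
\]
is an operator of order $3$ over $\Kt_0$ whose leading coefficient is a unit. For $v\in K\{t\}$, we have $P(Hv)=0$ if and only if $(td+\gamma)v\in K\cdot(1-t)^{-1}$, that is, $v\in Kf$. So the kernel of $P$ in $K\{t\}$ is spanned by $Hf$. The companion system of $P$ has $(m,n)=(3,1)$ and an unbounded solution, contrary to Conjecture \ref{conj}.

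The second-order factor of $P$ resembles Monsky's operator $p(1-t)d^2-td-b$, known from the theory of the index (see \cite{Rob}). We know of no earlier counterexample to Conjecture \ref{conj}.
\end{example}

\end{document}
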